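\documentclass[10pt]{article}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sm}{\mathit{Sm}}
\newcommand{\ca}{$^{\mathrm{ca}}$}

\title{From Clone-Free Profiles to Composition Consistency:\\ A Short Proof of the CC-Transform Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berker et al.\ (2025) proved that any neutral social choice function can be made composition-consistent (CC), efficiently and without losing a number of standard axioms. Their proof traces an algorithm through the PQ-tree of clone sets. We give a shorter, self-contained proof of the full theorem. We show directly that the values of a neutral rule on clone-free profiles extend to exactly one CC rule. The argument rests on the associativity of three operations on sets: keeping the first, keeping the second, and taking the union. The tree algorithm computes this extension. Each preserved axiom then follows by an induction that contracts one arbitrary clone set, and the running time bound follows by contracting a smallest one.
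\end{abstract}

\section{Introduction}\label{sec:intro}

A committee of ten must choose among a small budget $a$, a medium budget $b$, and a large budget $c$. Its members vote as follows:
\begin{center}
\begin{tabular}{|c|c|}
\hline
5 voters & 5 voters\\ \hline
$a\succ b\succ c$ & $c\succ b\succ a$\\ \hline
\end{tabular}
\end{center}
Plurality selects $a$ and $c$. However, $a$ and $b$ are adjacent on every ballot, so the chair could merge them into one option, hold a vote against $c$, and then decide between $a$ and $b$. Both votes are tied, and all three budgets are selected. The chair could just as well merge $b$ with $c$, and the result would again be all three. This raises a question: \textit{If we keep merging similar candidates, and apply a voting rule only when nothing is left to merge, can the outcome depend on what we merged first?}

We show that it cannot, and that this fact yields a short proof of the main theorem of \citet{Berker25}. Their theorem concerns \emph{composition consistency (CC)}, which asks that a two-stage election of this kind always agree with the direct one. They turn any neutral rule $f$ into a rule $f^{CC}$ by running $f$ along a tree that encodes all groups of similar candidates. They then prove that $f^{CC}$ is CC, inherits seven axioms from $f$, and is about as cheap to compute as $f$.

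Most of the work in their proof comes from the tree. To establish CC, they describe how the tree changes when a group is merged, and match the runs of the algorithm before and after the change. The axioms require further case distinctions between the two types of nodes. We instead construct a CC rule first, with no tree, and check afterwards that their algorithm computes it.

\subsection{Our Contributions}
\begin{itemize}
\item We prove that the values of a neutral rule on clone-free profiles have a unique CC extension (Theorem~\ref{thm:ext}). The proof uses only elementary facts about intervals.
\item We deduce all five parts of the theorem of \citet{Berker25}, for the same rule $f^{CC}$ and with the same running time (Theorem~\ref{thm:main}). We do not use the classification of irreducible clone structures, the description of all clone sets by the PQ-tree, or an algorithm for building that tree.
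\item We derive all seven preserved axioms from a single recursion (Appendix~\ref{app:axioms}). For independence of Smith-dominated alternatives, we also justify a step that the original proof passes over.
\end{itemize}

\subsection{Related Work}

\paragraph{Composition consistency.} Clone sets are due to \citet{Tideman87}, and CC to \citet{Laffond96}. \citet{Brandl16} formulate CC by retaining one representative of a clone set, a device that we borrow. \citet{Heitzig02} makes anonymous and neutral rules CC under two Condorcet-type conditions. As \citet{Berker25} describe it, his construction is recursive and leaves the order of merging unspecified, so it anticipates the recursion we use. The rule $f^{CC}$, the clone-aware axioms, and Theorem~\ref{thm:main} are all due to \citet{Berker25}. Our treatment of Q-nodes in Proposition~\ref{prop:same} follows their proof that the transform fixes CC rules, and they too argue inductively for independence of Smith-dominated alternatives. We know of no proof of the theorem other than theirs.

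\paragraph{Decomposition trees.} \citet{Elkind12} represent clone sets by the PQ-trees of \citet{Booth76}, and \citet{Cornaz13} use these trees algorithmically. \citet{Brandt11} evaluate CC tournament solutions along a similar tree and introduce the decomposition degree. Splitting two overlapping sets into three pieces is a standard step in the theory of substitution decomposition \citep{Mohring84}. Showing that a recursion is independent of its choices by reconciling any two first steps is the idea behind the lemma of \citet{Newman42}. We use these two ideas, but no result from the works in this paragraph.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Profiles and clones.} A \emph{profile} $\sigma$ consists of $n\ge1$ strict rankings (votes) of a set $A$ of $m\ge1$ candidates. We write $\sigma|_S$ for its restriction to $S\subseteq A$, and $\sigma\setminus a$ for $\sigma|_{A\setminus\{a\}}$. A \emph{clone set} is a nonempty set of candidates that forms an interval in every vote, and $\C(\sigma)$ is the family of all clone sets. The singletons and $A$ are \emph{trivial} clone sets. A profile with no other clone sets is \emph{clone-free}. In particular, every profile with $m\le2$ is clone-free.

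A \emph{decomposition} $\K$ is a partition of $A$ into clone sets, called \emph{blocks}. Each vote induces a ranking of the blocks, and these rankings form the \emph{summary} $\sigma^\K$. We call $\K$ \emph{proper} if $1<|\K|<m$. For a clone set $K$, let $[K]$ be the decomposition consisting of $K$ and singletons. A profile has a proper decomposition exactly when it is not clone-free. The following facts hold because they hold for the intervals of each vote.
\begin{itemize}
\item[(C1)] If a clone set $K$ of $\sigma$ meets $S$, then $K\cap S$ is a clone set of $\sigma|_S$.
\item[(C2)] If $K$ is a clone set, the clone sets of $\sigma|_K$ are the clone sets of $\sigma$ contained in $K$.
\item[(C3)] A family of blocks is a clone set of $\sigma^\K$ if and only if its union is a clone set of $\sigma$.
\end{itemize}

\paragraph{Social choice functions and axioms.} A \emph{social choice function (SCF)} $f$ assigns a nonempty set of winners to every profile over every finite candidate set. It is \emph{neutral} if it commutes with bijections between candidate sets, \emph{anonymous} if it is invariant under permuting the voters, and \emph{decisive} if it always returns one winner. A \emph{copy} of a profile is its image under a relabeling of the candidates.

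A nonempty set $D\subseteq A$ is \emph{dominant} if each member of $D$ beats each non-member by a strict majority. Dominant sets are nested, and the smallest is the \emph{Smith set} $\Sm(\sigma)$. An SCF is \emph{Smith-consistent} if $f(\sigma)\subseteq\Sm(\sigma)$ always holds, and \emph{Condorcet-consistent} if this holds whenever $|\Sm(\sigma)|=1$.

\begin{definition}[\citealp{Laffond96}]
An SCF $F$ is \emph{composition-consistent (CC)} if it is neutral and, for every profile $\sigma$ and decomposition $\K$, the set $F(\sigma)$ equals
\[
\Pi_F(\sigma,\K):=\bigcup_{K\in F(\sigma^\K)}F(\sigma|_K).
\]
\end{definition}

\section{Extension from Clone-Free Profiles}\label{sec:ext}

Fix a neutral SCF $f$. Given a profile $\tau$ over two candidates $1$ and $2$, define an operation on sets by
\[
U*_\tau V=\begin{cases}U&\text{if }f(\tau)=\{1\},\\ V&\text{if }f(\tau)=\{2\},\\ U\cup V&\text{if }f(\tau)=\{1,2\}.\end{cases}
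\]
In each of the three cases, $*_\tau$ is associative. This is what makes the two groupings in our opening example agree, and it turns out to be all that is needed in general.

\begin{theorem}\label{thm:ext}
For every neutral SCF $f$, exactly one CC SCF $F$ agrees with $f$ on all clone-free profiles.
\end{theorem}

\begin{proof}
Define $F$ by recursion on $m$. If $\sigma$ is clone-free, let $F(\sigma)=f(\sigma)$. Otherwise, pick any proper decomposition $\K$ and let $F(\sigma)=\Pi_F(\sigma,\K)$. This is a nonempty set, and it involves only profiles with fewer candidates. Any CC rule that agrees with $f$ on clone-free profiles obeys the same recursion, which proves uniqueness.

Assume inductively that $F$ is neutral and CC on profiles with fewer than $m$ candidates, and let $\sigma$ have $m$ candidates. We claim that $P(\K):=\Pi_F(\sigma,\K)$ is the same for all proper $\K$.

First, suppose that $\K$ and $\LL$ are proper and that $\K$ refines $\LL$. For $L\in\LL$, let $\K_L$ be the set of blocks of $\K$ inside $L$, and let $\rho_L=(\sigma|_L)^{\K_L}$. The sets $\K_L$ decompose $\sigma^\K$. The summary of this decomposition is a copy of $\sigma^\LL$, and the restriction to $\K_L$ is $\rho_L$. Applying CC to $\sigma^\K$ and then to each $\sigma|_L$ gives
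\begin{equation}\label{eq:refine}
P(\K)=\bigcup_{L\in F(\sigma^\LL)}\ \bigcup_{K\in F(\rho_L)}F(\sigma|_K)=\bigcup_{L\in F(\sigma^\LL)}F(\sigma|_L)=P(\LL).
\end{equation}
Every proper decomposition has a non-trivial block $K$, and is refined by $[K]$. It therefore suffices to show that $P([K])=P([L])$ for all non-trivial clone sets $K$ and $L$.
\begin{enumerate}
\item If $K\cap L=\emptyset$, then $[K]$ and $[L]$ both refine the proper decomposition consisting of $K$, $L$, and singletons, so \eqref{eq:refine} applies.
\item If $K\cap L\ne\emptyset$ and $K\cup L\ne A$, then $K\cup L$ is a non-trivial clone set. Both decompositions refine $[K\cup L]$, so \eqref{eq:refine} applies again.
\item Otherwise, $X=A\setminus L$, $Y=K\cap L$, and $Z=A\setminus K$ are nonempty and partition $A$. In each vote, the intervals $K$ and $L$ cover $A$ and neither equals $A$, so one is an initial segment and the other a final segment. Hence each vote reads $X\succ Y\succ Z$ or $Z\succ Y\succ X$. Let $\tau$ be the profile in which a voter ranks $1$ above $2$ exactly when her vote is of the first kind. The summaries over the ordered pairs $(K,Z)$, $(X,L)$, $(X,Y)$, and $(Y,Z)$ are all copies of $\tau$, and $F(\tau)=f(\tau)$. By \eqref{eq:refine} and CC for $\sigma|_K$ and $\sigma|_L$,
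\begin{align*}
P([K])=P(\{K,Z\})&=\bigl(F(\sigma|_X)*_\tau F(\sigma|_Y)\bigr)*_\tau F(\sigma|_Z),\\
P([L])=P(\{X,L\})&=F(\sigma|_X)*_\tau\bigl(F(\sigma|_Y)*_\tau F(\sigma|_Z)\bigr).
\end{align*}
These are equal by associativity.
\end{enumerate}
This proves the claim, so $F(\sigma)=P(\K)$ for every proper $\K$. A relabeling preserves clone-freeness and proper decompositions, so neutrality on $m$ candidates follows from that of $f$ and the inductive hypothesis. Finally, $F(\sigma)=P(\K)$ holds by definition when $|\K|=1$, and by neutrality when $|\K|=m$.
\end{proof}

\section{The CC Transformation}\label{sec:transform}

We now recall the construction of \citet{Berker25} and identify it with this extension.

\subsection{Background: PQ-Trees}

The PQ-tree $T$ of $\sigma$ is a rooted tree whose leaves are the candidates. We identify each node with the set of leaves below it, which is a clone set. An internal node $B$ has children $B_1,\dots,B_\ell$ with $\ell\ge2$. We write $\sigma_B$ for the summary of $\sigma|_B$ with respect to them. By construction, $B$ has one of two types:
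\begin{itemize}
\item at a \emph{P-node}, $\sigma_B$ is clone-free;
\item at a \emph{Q-node}, every vote in $\sigma_B$ is $B_1\succ\dots\succ B_\ell$ or its reverse.
\end{itemize}
The \emph{decomposition degree} $\delta(T)$ is the largest number of children of a P-node, or $2$ if there are no P-nodes. Our arguments apply to any tree with these defining properties. In particular, the orientation of the Q-nodes does not matter.

\subsection{The Transform and Its Guarantees}

\begin{definition}[{\citealp[Algorithm 1]{Berker25}}]
Given $f$ and $\sigma$, visit the root of $T$ and proceed as follows. At a P-node $B$, visit the children in $f(\sigma_B)$. At a Q-node $B$, run $f$ on $\sigma_B|_{\{B_1,B_2\}}$. Visit $B_1$ if $B_1$ alone wins, $B_\ell$ if $B_2$ alone wins, and all children if both win. The \emph{CC-transform} $f^{CC}(\sigma)$ is the set of leaves visited.
\end{definition}

\begin{proposition}\label{prop:same}
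For neutral $f$, the rule $f^{CC}$ is the rule $F$ of Theorem~\ref{thm:ext}.
\end{proposition}

\begin{proof}
It suffices to show, for each internal node $B$, that $F(\sigma|_B)$ is the union of $F(\sigma|_{B_i})$ over the children selected at $B$. At a P-node this follows from CC, since $F(\sigma_B)=f(\sigma_B)$. At a Q-node, let $\tau$ be $\sigma_B|_{\{B_1,B_2\}}$ with $B_1,B_2$ renamed $1,2$. For each $j<\ell$, the summary over the pair $(B_1\cup\dots\cup B_j,\,B_{j+1})$ is a copy of $\tau$. Repeated use of CC gives
\[
F(\sigma|_B)=F(\sigma|_{B_1})*_\tau\dots*_\tau F(\sigma|_{B_\ell}).
\]
This is the first term, the last term, or the union of all terms, in agreement with the selection.
\end{proof}

The main theorem also involves three axioms that apply only to changes respecting the clone sets.

\begin{definition}[\citealp{Berker25}]
The \emph{clone-aware} axioms for an SCF $f$ are as follows.\footnote{In the source, the displayed inequality for participation has its sides interchanged relative to the accompanying text and proof. We state the intended direction; our argument works for either. For ISDA\ca{} we discard the empty set, without which the hypothesis could never hold.}
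\begin{itemize}
\item \emph{Monotonicity\ca.} If $a\in f(\sigma)$, the profile $\sigma'$ arises by moving $a$ up in some votes, and $\C(\sigma')=\C(\sigma)$, then $a\in f(\sigma')$.
\item \emph{Participation\ca.} If $\sigma'$ arises by adding a vote $v$ to $\sigma$, and $\C(\sigma')=\C(\sigma)$, then $v$ ranks its favorite member of $f(\sigma')$ at least as high as its favorite member of $f(\sigma)$.
\item \emph{Independence of Smith-dominated alternatives (ISDA\ca).} If $a\notin\Sm(\sigma)$ and $\C(\sigma\setminus a)=\{K\setminus\{a\}:K\in\C(\sigma)\}\setminus\{\emptyset\}$, then $f(\sigma)=f(\sigma\setminus a)$.
\end{itemize}
\end{definition}

As in the original analysis, we take running time bounds to be nondecreasing in the number of candidates.

\begin{theorem}[{\citealp[Section 4.2]{Berker25}}]\label{thm:main}
Let $f$ be a neutral SCF.
\begin{enumerate}
\item[(1)] On clone-free profiles, $f^{CC}$ agrees with $f$.
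\item[(2)] The rule $f^{CC}$ is CC.
\item[(3)] If $f$ is CC, then $f^{CC}=f$.
\item[(4)] Each of the following passes from $f$ to $f^{CC}$: anonymity, Condorcet consistency, Smith consistency, decisiveness, monotonicity\ca, ISDA\ca, and participation\ca.
\item[(5)] If $f$ can be computed in time $g(n,m)$, then $f^{CC}(\sigma)$ can be computed in time $O(nm^3)+m\cdot g(n,\delta(T))$, where $T$ is the PQ-tree of $\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)--(3)]
By Proposition~\ref{prop:same}, (1) and (2) are the existence part of Theorem~\ref{thm:ext}, and (3) is the uniqueness part.
\end{proof}

Parts (4) and (5) use only (1) and (2), together with the freedom to contract whichever clone set is convenient. Their full proofs are in Appendix~\ref{app:proofs}.

\section{Conclusion and Future Work}

A CC rule amounts to an arbitrary neutral choice of winners on clone-free profiles. Overlapping clone sets impose just one condition on its extension, namely associativity, and for sets of winners this condition is automatic. It is not automatic for other kinds of output. For rules that return rankings, a tie between two blocks yields both of their concatenations, and this operation is not associative. That failure underlies the proof by \citet{Berker25} that no anonymous rule of this kind is CC. It would be interesting to know for which other outputs, such as lotteries or committees, a similar extension theorem holds.

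\appendix

\section{On Section~\ref{sec:transform} (The CC Transformation)}\label{app:proofs}

Write $F=f^{CC}$. Given a clone set $K$ and any \emph{representative} $k\in K$, the \emph{contraction} $\sigma/K$ is the restriction of $\sigma$ to $(A\setminus K)\cup\{k\}$. It is a copy of $\sigma^{[K]}$, so CC gives
\begin{equation}\label{eq:rec}
F(\sigma)=\begin{cases}F(\sigma/K)&\text{if }k\notin F(\sigma/K),\\ \bigl(F(\sigma/K)\setminus\{k\}\bigr)\cup F(\sigma|_K)&\text{if }k\in F(\sigma/K).\end{cases}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}(4)}\label{app:axioms}

For each axiom, we assume that $f$ satisfies it and induct on $m$. If $\sigma$ is clone-free, then so is any second profile that the axiom compares with $\sigma$. On these profiles $F=f$, and we are done. Otherwise, fix a non-trivial clone set $K$, so that the inductive hypothesis covers $\sigma/K$ and $\sigma|_K$. Two observations will be useful.
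\begin{itemize}
\item[(a)] If $\C(\sigma')=\C(\sigma)$, then $\C(\sigma'|_K)=\C(\sigma|_K)$ and $\C(\sigma'/K)=\C(\sigma/K)$, by (C2) and (C3).
\item[(b)] If a dominant set $D$ of $\sigma$ meets $S$, then $D\cap S$ is dominant in $\sigma|_S$.
\end{itemize}

\paragraph{Anonymity and decisiveness.} Both are immediate from \eqref{eq:rec}, since permuting voters preserves clone sets and commutes with restriction.

\paragraph{Smith and Condorcet consistency.} These say that $F(\sigma)\subseteq D$ for every dominant set $D$, and for every dominant singleton $D$, respectively. Choose $k\in D$ if $K$ meets $D$. Then $D$ contains a candidate of $\sigma/K$, so (b) and induction give $F(\sigma/K)\subseteq D$. If $k\in F(\sigma/K)$, then $D$ meets $K$, and likewise $F(\sigma|_K)\subseteq D$. Now apply \eqref{eq:rec}.

\paragraph{Monotonicity\ca.} Choose $k=a$ if $a\in K$. By \eqref{eq:rec}, $a$ wins in $\sigma$ exactly when it wins in $\sigma/K$ and, if $a\in K$, also in $\sigma|_K$. The same holds for $\sigma'$. In each of these restrictions, passing from $\sigma$ to $\sigma'$ only moves $a$ up, and it preserves the clone sets by (a). Induction finishes the proof.

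\paragraph{Participation\ca.} Let $x$ and $x'$ be the favorites of $v$ in $F(\sigma/K)$ and $F(\sigma'/K)$. By (a) and induction, $v$ ranks $x'$ at least as high as $x$. Since $K$ is an interval of $v$, the favorite in $F(\sigma)$ is $x$ if $x\ne k$, and is the favorite in $F(\sigma|_K)$ if $x=k$. The same holds for $\sigma'$ and $x'$. If $x=x'=k$, apply (a) and induction to $\sigma|_K$ and $\sigma'|_K$. Otherwise, the comparison of $x$ with $x'$ carries over, because $v$ compares all members of $K$ alike with any candidate outside $K$.

\paragraph{ISDA\ca.} Call $a$ \emph{removable} from $\sigma$ if $a\notin\Sm(\sigma)$ and, for every clone set $M$ of $\sigma\setminus a$, either $M$ or $M\cup\{a\}$ is a clone set of $\sigma$. By (C1), this is exactly the hypothesis of the axiom.

We first show that $f$ is Smith-consistent.\footnote{The original proof deletes a non-Smith block from a clone-free summary and invokes ISDA\ca. That deletion can create clone sets, in which case the axiom does not directly apply. The present paragraph supplies the justification.} Suppose that $z\in f(\tau)\setminus\Sm(\tau)$ for some profile $\tau$. Form $\rho$ by inserting a new candidate $z'$ directly below $z$ in every vote. The set $\Sm(\tau)$ is still dominant, so $z,z'\notin\Sm(\rho)$. A clone set of $\rho\setminus z'$ remains one in $\rho$ if it omits $z$, and becomes one upon adding $z'$ if it contains $z$. Thus $z'$ is removable from $\rho$, and so is $z$ by symmetry. This gives $z\in f(\tau)=f(\rho)=f(\rho\setminus z)$, which is absurd. Hence $f$ is Smith-consistent, and therefore so is $F$.

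For the inductive step, let $a$ be removable from $\sigma$.
\begin{enumerate}
\item Suppose that $a\notin K$. Choose $k\in\Sm(\sigma)$ if $K$ meets $\Sm(\sigma)$; then $a\notin\Sm(\sigma/K)$ by (b). The set $K$ is a clone set of $\sigma\setminus a$, and $(\sigma\setminus a)/K=(\sigma/K)\setminus a$. Let $M$ be a clone set of this last profile. Replacing $k$, if present, by $K$ turns $M$ into a clone set $M'$ of $\sigma\setminus a$, by (C3). So $M'$ or $M'\cup\{a\}$ is a clone set of $\sigma$, and by (C1), $M$ or $M\cup\{a\}$ is a clone set of $\sigma/K$. Thus $a$ is removable from $\sigma/K$, and induction gives $F(\sigma/K)=F((\sigma\setminus a)/K)$. As $\sigma$ and $\sigma\setminus a$ have the same restriction to $K$, \eqref{eq:rec} yields $F(\sigma)=F(\sigma\setminus a)$.
\item Suppose that $a\in K$, and choose $k\ne a$. Contracting the clone set $K\setminus\{a\}$ in $\sigma\setminus a$ also gives $\sigma/K$. If $k\notin F(\sigma/K)$, we are done by \eqref{eq:rec}. Otherwise, $K$ meets $F(\sigma)\subseteq\Sm(\sigma)$, so $a\notin\Sm(\sigma|_K)$ by (b). By (C2), a clone set $M$ of $\sigma|_{K\setminus\{a\}}$ is a clone set of $\sigma\setminus a$. So $M$ or $M\cup\{a\}$ is a clone set of $\sigma$, and hence of $\sigma|_K$. Thus $a$ is removable from $\sigma|_K$. Induction gives $F(\sigma|_K)=F(\sigma|_{K\setminus\{a\}})$, and \eqref{eq:rec} again yields $F(\sigma)=F(\sigma\setminus a)$.\qed
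\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:main}(5)}

\begin{lemma}\label{lem:delta}
If $\sigma|_S$ is clone-free, then $|S|\le\delta(T)$.
\end{lemma}

\begin{proof}
Since $\delta(T)\ge2$, we may assume that $|S|\ge3$. Let $B$ be the lowest node containing $S$. By (C1), a child of $B$ that meets $S$ does so in a clone set of $\sigma|_S$ other than $S$, and hence in a single candidate. If $B$ were a Q-node, every voter would rank $S$ in one fixed order or its reverse, and the first two candidates of that order would be a non-trivial clone set of $\sigma|_S$. So $B$ is a P-node with at least $|S|$ children.
\end{proof}

To compute $F(\sigma)$ for $m\ge2$, find a smallest clone set $K$ with $|K|\ge2$, possibly $K=A$. By (C2), $\sigma|_K$ is clone-free, so one call to $f$ gives $F(\sigma|_K)$. Compute $F(\sigma/K)$ recursively and apply \eqref{eq:rec}. There are at most $m-1$ rounds. Each call to $f$ is on a clone-free restriction of the original profile, so it costs at most $g(n,\delta(T))$ by Lemma~\ref{lem:delta}.

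To find $K$, we use the standard test for common intervals \citep[cf.][]{Uno00}. Every clone set occupies some positions $i,\dots,j$ of the first vote. For each $i$, increase $j$ one step at a time, maintaining the highest and lowest positions of these candidates in each vote. They form a clone set exactly when the two positions differ by $j-i$ in every vote. This takes $O(nm^2)$ time per round, which also covers tabulating positions, forming the restrictions, and applying \eqref{eq:rec}. The total is $O(nm^3)+m\cdot g(n,\delta(T))$.\qed

\end{document}
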